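\documentclass[journal]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{coro}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mk}{\leftrightarrow}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Random Coding for Distributed Compression Is Universally Optimal Only for Independent Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this paper, we determine the pairs of finite memoryless sources for which quantization followed by random binning is optimal under all distortion measures. For every dependent pair with a positive joint probability mass function, however weak or asymmetric the dependence, we exhibit a joint distortion measure under which binary linear codes strictly improve on the Berger--Tung sum-rate. For robust distributed source coding we prove more: for every dependent pair and every $k$, there are distortion measures under which the Chen--Berger bound is not tight, even when applied to blocks of $k$ letters and with arbitrary auxiliary variables. Both bounds are tight for independent sources. We also show that the single-letter Chen--Berger bound fails under ordinary Hamming distortion for doubly symmetric binary sources with any correlation coefficient in $(0,1)$.
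\end{abstract}

\IEEEpeerreviewmaketitle

\section{Introduction}

The standard method for compressing correlated sources at separate encoders is to quantize each source with a random codebook and then bin the codewords at random. It originates in the work of Slepian and Wolf \cite{Slepian} and Wyner and Ziv \cite{Wyner}, and it was given its general form by Berger \cite{Berger} and Tung \cite{Tung}. The method is optimal for two Gaussian sources under squared error \cite{WTV} and under logarithmic loss \cite{CW}. Chen {\it et al.} \cite{CSX} recently proved that it is optimal for all finite sources of full support under small, regular individual distortion constraints.

In robust distributed source coding (RDSC), each message must also be useful on its own \cite{Ishwar}. Chen and Berger \cite{Chen} extended the random coding method to this problem by giving each encoder a layer that is not binned. For identical sources, RDSC becomes multiple description coding (MDC) \cite{EGC,Ahl}.

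The method is not always optimal, but the known counterexamples use special sources. One family rests on algebraic structure. K\"orner and Marton \cite{KM} used linear codes to compute the modulo-two sum of doubly symmetric bits. Ahlswede and Han \cite{AH} and Krithivasan and Pradhan \cite{KP} extended this idea and obtained gains for certain other sources. For the lossless sum, however, random binning remains optimal for a whole class of dependent sources; see \cite{NW,TW}. A second family rests on a common or nearly common component, as in the work of Wagner {\it et al.} \cite{WKA}, Shirani and Pradhan \cite{SP} and, for RDSC, Padakandla \cite{Pad}. In the same spirit, Elzouki {\it et al.} \cite{EDC} showed that a lattice-based RDSC scheme gains half a bit over the Chen--Berger scheme with Gaussian codes when the sources are identical. They suggested that the fault lies in the random coding scheme itself, and not only in the choice of auxiliary variables.

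This paper asks whether special structure is needed at all. For which sources is random coding optimal under every distortion measure? The question is dual to that of Han and Kobayashi \cite{HK}, who asked for which functions random binning is optimal for every source. We show that any dependence is enough to defeat random coding. The Berger--Tung bound fails for every dependent source with a positive joint probability mass function (pmf). The Chen--Berger bound fails for every dependent source, and it cannot be repaired by grouping the source into blocks of any fixed length.

We do not evaluate the bounds under a given distortion measure. Instead we prescribe the joint law of the sources and the reconstruction, prove that random coding needs too high a rate to produce it, and recover a distortion measure by convex separation. The linear code that we use is the binary case of the scheme of \cite{KP}. What is new is a choice of test channels, available for every positive source, against which all Berger--Tung schemes can be bounded. For RDSC we build two statistically independent side descriptions of dependent sources. Independence is the condition for zero excess rate in MDC \cite{Ahl,BZ}, and obtaining it by balancing posteriors is familiar from perfect privacy \cite{RG}.

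Section \ref{sec:form} formulates the problem, and Section \ref{sec:rc} describes the random coding bounds. The main results are stated in Section \ref{sec:main}. Section \ref{sec:schemes} gives the coding schemes, and Section \ref{sec:concl} concludes. The lower bounds on the rate of random coding are proved in the appendices.

\section{Problem Formulation}
\label{sec:form}

Let $(X_j,Y_j)$, $j\geq 1$, be i.i.d. with pmf $P$ on a finite set $\mathcal{X}\times\mathcal{Y}$. Every symbol is assumed to have positive marginal probability. We call $P$ {\it positive} if $P(x,y)>0$ for all $(x,y)$.

Encoder 1 observes $X^n$ and encoder 2 observes $Y^n$. Side decoder 1 forms $\hat A^n$ from the first message, side decoder 2 forms $\hat B^n$ from the second, and the central decoder forms $\hat Z^n$ from both. The reconstruction alphabets are finite, and the central one is denoted by $\mathcal{Z}$. The distortion measures $d_0(x,y,z)$, $d_1(x,\hat a)$ and $d_2(y,\hat b)$ are finite and nonnegative, and they are averaged over the block. As in \cite{Chen,KP}, the central measure may depend on both sources.

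A sum-rate $R$ is achievable at $\mathbf{D}=(D_0,D_1,D_2)$ if, for every $\delta>0$ and all large $n$, some code has at most $e^{n(R+\delta)}$ message pairs and expected distortions at most $D_i+\delta$, $i=0,1,2$. The infimum of such $R$ is denoted by $R^*(\mathbf{D})$. When the side constraints are absent, this is the classical two-encoder problem, and we write $R^*(D_0)$.

Logarithms are natural, $h$ is the binary entropy function, and $\bar t\triangleq 1-t$. Let
\begin{equation*}
J(t)\triangleq\log 2-h\big(\tfrac{1+t}{2}\big),\quad |t|\leq 1.
\end{equation*}
We will use the standard bounds \cite{Topsoe}
\begin{equation}
4t\bar t\,\log 2\leq h(t)\leq 2\sqrt{t\bar t}\,\log 2.\label{eq:hb}
\end{equation}
The first of these, together with the Taylor series of $J$, gives
\begin{equation}
t^2/2<J(t)\leq t^2\log 2,\quad t\neq 0.\label{eq:Jb}
\end{equation}

\section{The Random Coding Bounds}
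\label{sec:rc}

A {\it $k$-letter scheme} consists of finite random variables $Q$, $U_1$, $U_2$, $W_1$, $W_2$ and of reconstruction functions $\hat Z^k(Q,U_1,U_2)$, $\hat A^k(Q,W_1)$, $\hat B^k(Q,W_2)$. Here $Q$ is independent of $(X^k,Y^k)$, $W_i$ is a function of $(Q,U_i)$, and, given $Q$,
\begin{equation*}
U_1\mk X^k\mk Y^k\mk U_2.
\end{equation*}
A randomly degraded $W_i$ is covered by appending it to $U_i$. The {\it rate} of the scheme is
\begin{equation}
\frac1k\big[I(X^k,Y^k;U_1,U_2|Q)+I(W_1;W_2|Q)\big],\label{eq:rate}
\end{equation}
and its {\it central law} is the pmf
\begin{equation*}
\pi(x,y,z)=\frac1k\sum_{j=1}^k\Prob[X_j=x,Y_j=y,\hat Z_j=z].
\end{equation*}
Let $R^{(k)}(\mathbf{D})$ be the least rate of a $k$-letter scheme whose expected distortions are at most $\mathbf{D}$.

For $k=1$, the Markov chain shows that (\ref{eq:rate}) equals
\begin{equation*}
I(X;W_1|Q)+I(Y;W_2|Q)+I(X,Y;U_1,U_2|W_1,W_2,Q).
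\end{equation*}
This is the sum-rate of Chen and Berger. Their coding theorem \cite[Theorem 1]{Chen}, see also \cite[Theorem 1]{EDC}, applied to blocks of $k$ letters gives
\begin{equation}
R^*(\mathbf{D})\leq R^{(k)}(\mathbf{D}),\quad k\geq 1.\label{eq:CB}
\end{equation}
Its proof is by joint typicality, so each decoder may have its own distortion measure. Without side constraints the $W_i$ can be taken constant, and $R^{(1)}$ becomes the Berger--Tung sum-rate $R_{BT}(D_0)$.

The next three facts are proved in Appendix \ref{app:lemmas}.

\begin{proposition}
\label{prop:ind}
If $X$ and $Y$ are independent, then $R^{(1)}(\mathbf{D})=R^*(\mathbf{D})$ for all distortion measures and all $\mathbf{D}$.
\end{proposition}

\begin{lemma}
\label{lem:sep}
Fix $k$, the side constraints, a pmf $\pi$ on $\mathcal{X}\times\mathcal{Y}\times\mathcal{Z}$ and a number $R$. Suppose that every $k$-letter scheme that meets the side constraints and has central law $\pi$ has rate larger than $R$. Then there is a distortion measure $d_0$ such that $R^{(k)}(\E_\pi[d_0],D_1,D_2)>R$.
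\end{lemma}

\begin{lemma}
\label{lem:rigid}
Suppose that a $k$-letter scheme has central law $\pi$ and rate at most $I_\pi(X,Y;Z)$. Then $I(W_1;W_2|Q)=0$. Moreover, almost surely, the conditional pmf of $(X^k,Y^k)$ given $(Q,U_1,U_2)$ is $\prod_{j}\pi(x_j,y_j|\hat Z_j)$.
\end{lemma}

\section{Main Results}
\label{sec:main}

The first result concerns the classical problem with a single decoder.

\begin{theorem}
\label{th:BT}
Let $P$ be positive and let $X$ and $Y$ be dependent. Then there are a distortion measure $d_0$ with $|\mathcal{Z}|=2$ and a level $D_0$ such that
\begin{equation*}
R^*(D_0)<R_{BT}(D_0).
\end{equation*}
The improvement is attained by nested binary linear codes.
\end{theorem}

\begin{remark}
Take $\mathcal{Z}=\{-1,1\}$, and let $V\in\{-1,1\}$ be a hidden variable with $\E[V|x,y]=\kappa(d_0(x,y,-1)-d_0(x,y,1))$ for a small $\kappa>0$. Then $\Prob[V\neq z|x,y]-\kappa d_0(x,y,z)$ does not depend on $z$. Hence, for every source in Theorem \ref{th:BT}, the Berger--Tung scheme is suboptimal for estimating some hidden bit under Hamming distortion.
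\end{remark}

In the robust problem no assumption on the support is needed, and the failure extends to every finite-letter version of the bound.

\begin{theorem}
\label{th:CB}
Let $X$ and $Y$ be dependent and let $k\geq 1$. Then there are distortion measures, with binary side reconstructions and $|\mathcal{Z}|\leq 4$, and levels $\mathbf{D}$ such that
\begin{equation*}
R^*(\mathbf{D})<R^{(k)}(\mathbf{D}).
\end{equation*}
\end{theorem}

Combining these theorems with Proposition \ref{prop:ind} yields the classification.

\begin{coro}
The following statements are equivalent.
\begin{itemize}
\item[1)] $X$ and $Y$ are independent.
\item[2)] $R^{(1)}=R^*$ for all distortion measures and levels.
\item[3)] For some $k$, $R^{(k)}=R^*$ for all distortion measures and levels.
\end{itemize}
If $P$ is positive, they are also equivalent to the following.
\begin{itemize}
\item[4)] $R_{BT}=R^*$ for all distortion measures $d_0$ and levels $D_0$.
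\end{itemize}
\end{coro}

\begin{remark}
Some assumption on the support is necessary in Theorem \ref{th:BT}, since $R_{BT}=R^*$ when $X=Y$. The measure $d_0$ in that theorem depends on both sources, so there is no conflict with \cite{CSX}. The measures in Theorem \ref{th:CB} depend on $P$ and on $k$.
\end{remark}

The distortion measures above are tailored to the source. Our last result uses Hamming distortion throughout and lies within the formulation of \cite{EDC}.

\begin{theorem}
\label{th:DSBS}
Let $X$ and $Y$ be uniform on $\{-1,1\}$ with $\E[XY]=\rho\in(0,1)$. Let the central decoder reproduce both sources with zero Hamming distortion, and let the side Hamming distortions be
\begin{equation*}
D_1=\frac14,\qquad D_2=\frac16+\frac{\rho^2}{6(1+\rho^2)}.
\end{equation*}
Then $R^*(\mathbf{D})=H(X,Y)$, whereas
\begin{equation*}
R^{(1)}(\mathbf{D})\geq H(X,Y)+\frac{\rho^2(1-\rho^2)^2}{72(1+\rho^2)^2}.
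\end{equation*}
\end{theorem}

Theorem \ref{th:BT} is proved in Appendices \ref{app:BT} and \ref{app:binary}. Theorems \ref{th:CB} and \ref{th:DSBS} are proved in Appendix \ref{app:CB}.

\section{Detailed Operation of the Coding Schemes}
\label{sec:schemes}

\subsection{A Linear Scheme}
\label{sec:lin}

Given $a:\mathcal{X}\to[-1,1]$ and $b:\mathcal{Y}\to[-1,1]$, let $S,T\in\{-1,1\}$ satisfy $S\mk X\mk Y\mk T$, $\E[S|X]=a(X)$ and $\E[T|Y]=b(Y)$. Define
\begin{equation*}
\Phi(a,b)\triangleq I(X,Y;S,T)=I(X;S)+I(Y;T)-I(S;T).
\end{equation*}
We call the pair $(a,b)$ {\it anchored} if
\begin{equation*}
\E[a(X)]=\E[b(Y)]=0,\qquad a(x^*)=b(y^*)=1
\end{equation*}
for some symbols $x^*$ and $y^*$. For an anchored pair, $S$ and $T$ are uniform, and $I(S;T)=J(r)$ with $r\triangleq\E[a(X)b(Y)]$. The law of $(X,Y,ST)$ is
\begin{equation}
\pi(x,y,z)=\tfrac12P(x,y)\big(1+z\,a(x)b(y)\big).\label{eq:pi}
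\end{equation}
The zero means make the linear code efficient. The anchors will force any Berger--Tung scheme with central law $\pi$ to convey $S$ and $T$ separately.

The following is a special case of the coding theorem in \cite{KP}. We include a short proof in the style of \cite{YAG}.

\begin{proposition}
\label{prop:lin}
For every anchored pair and every $d_0$,
\begin{equation*}
R^*(\E_\pi[d_0])\leq\Phi(a,b)-J(r).
\end{equation*}
\end{proposition}
\begin{IEEEproof}
Identify $\{-1,1\}$ under multiplication with the additive group of $\mathbb{F}_2$, and measure entropies in bits for now. Let $G$ be a uniformly random binary matrix with $n$ columns and $\ell=\lceil n(H(ST)+\delta)\rceil$ rows. Let $G_1$ and $G_2$ consist of its first
\begin{equation*}
\ell_1=\lfloor n(H(S|X)-\delta)\rfloor^+,\quad \ell_2=\lfloor n(H(T|Y)-\delta)\rfloor^+
\end{equation*}
rows. We have $\ell_1\leq\ell$ because $H(S|X)\leq H(S|T)\leq H(ST)$, and likewise $\ell_2\leq \ell$.

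Multiplication by $G$ is a two-universal hash. On average over $G$, the sequence $(ST)^n$ can therefore be recovered from its syndrome with vanishing error probability. By the leftover hash lemma, $C_1=G_1S^n$ is asymptotically uniform and independent of $X^n$ in total variation. The same holds for $C_2=G_2T^n$ and $Y^n$. Fix a matrix with all three properties.

In the code, $C_1$ and $C_2$ are drawn uniformly and independently and are known to all terminals. Encoder 1 samples $S^n$ from its conditional law given $(X^n,C_1)$ and sends the last $\ell-\ell_1$ bits of $GS^n$. Encoder 2 acts in the same way. The original joint law factors as
\begin{equation*}
P(x^n,y^n)p(c_1|x^n)p(c_2|y^n)p(s^n|x^n,c_1)p(t^n|y^n,c_2),
\end{equation*}
and the code replaces only the second and third factors by uniform ones. The two laws are thus at vanishing total variation distance.

The decoder adds the two syndromes and recovers $(ST)^n$, so the distortion tends to $\E_\pi[d_0]$. Some value of the auxiliary randomness does at least as well. As $\delta\to0$, the sum-rate tends to $2H(ST)-H(S|X)-H(T|Y)$. This equals $\Phi(a,b)-J(r)$, because $H(ST)=H(S,T)-\log 2=\log 2-J(r)$ in nats.
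\end{IEEEproof}

\subsection{Independent Descriptions without a Common Component}
\label{sec:conn}

The {\it support graph} joins $x$ to $y$ when $P(x,y)>0$. Assume here that it is connected and that the sources are dependent. Choose zero-mean functions $\phi(X)$ and $\psi(Y)$, bounded by $1/2$ in absolute value, with $\varrho\triangleq\E[\phi(X)\psi(Y)]\neq0$. Let $m$ be even and $\epsilon=1/m$.

Define $Z_1\in\{0,1\}$ and $Z_2\in\{-1,1\}$ by $Z_1\mk X\mk Y\mk Z_2$ and
\begin{equation*}
\Prob[Z_1=1|x]=\epsilon(1+\phi(x)),\qquad \E[Z_2|y]=\psi(y).
\end{equation*}
Then $Z_2$ is uniform and
\begin{equation}
\Prob[Z_1=1|Z_2=z]=\epsilon(1+\varrho z).\label{eq:z12}
\end{equation}
Let $\pi$ be the law of $(X,Y,Z)$ with $Z=(Z_1,Z_2)$.

The side reconstructions are $\hat A\in\{0,1\}$ and $\hat B\in\{-1,1\}$. We measure them by the {\it gains} $g_1$ and $g_2$, defined as the block averages of
\begin{equation}
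\frac{\E[\hat A\phi(X)]}{\epsilon\,\E[\phi(X)^2]}\quad\text{and}\quad\frac{\E[\hat B\psi(Y)]}{\E[\psi(Y)^2]}.\label{eq:gains}
\end{equation}
Subtracting the per-letter gain from a constant turns a lower bound on a gain into a distortion constraint. If $\hat A\mk Z_1\mk X$ and $\hat B\mk Z_2\mk Y$, then Bayes' rule shows that the quantities in (\ref{eq:gains}) are
\begin{equation}
\Prob[\hat A=1|Z_1=1]-\Prob[\hat A=1|Z_1=0]\ \text{ and }\ \E[\hat BZ_2].\label{eq:gains2}
\end{equation}

Consider the following $m$-letter scheme. Let $W_1=\max_jZ_{1,j}$. Let $\Sigma=\sum_jZ_{2,j}$, and obtain $W_2$ from $Z_2^m$ by flipping $|\Sigma|/2$ uniformly chosen entries of the majority sign. Put $U_i=(Z_i^m,W_i)$, $\hat Z^m=Z^m$, $\hat A_j=W_1$ and $\hat B^m=W_2$.

By permutation symmetry, $W_2$ is uniform on the words of zero sum, whatever the value of $\Sigma$. By (\ref{eq:z12}), the law of $W_1$ given $(Z_2^m,W_2)$ depends only on $\Sigma$. Hence $W_1$ and $W_2$ are independent. The scheme thus has central law $\pi$, rate $I_\pi(X,Y;Z)$ and gains
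\begin{equation}
g_1=\Big(1-\frac1m\Big)^{m-1}>\frac1e,\quad g_2=1-\frac{\E|\Sigma|}{m}\geq1-\frac1{\sqrt m}.\label{eq:ach1}
\end{equation}

\subsection{Independent Descriptions of a Common Component}
\label{sec:disc}

If the support graph is disconnected, there is a nonconstant $K\in\{0,1\}$ that is a function of $X$ and also a function of $Y$. Put $\phi(X)=\psi(Y)=(K-\E[K])/2$ and $\epsilon=1/4$. Let $Z\in\{0,1\}$ satisfy $\Prob[Z=1|x,y]=\epsilon(1+\phi(x))$, and let $\pi$ be the law of $(X,Y,Z)$. Both side reconstructions are now in $\{0,1\}$, and both gains have the first form in (\ref{eq:gains}), with $\psi(Y)$ in place of $\phi(X)$ at decoder 2.

As in binary MDC \cite{BZ}, write $Z=\hat A\hat B$, where $\hat A$ and $\hat B$ are independent fair bits and $(\hat A,\hat B)\mk Z\mk(X,Y)$. Both encoders know $K^n$, so they can run the same MDC encoder. The theorem of El Gamal and Cover \cite{EGC} achieves the distortions of the test channel from $K$ to $(Z,\hat A,\hat B)$ at sum-rate
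\begin{equation*}
I(K;Z,\hat A,\hat B)+I(\hat A;\hat B)=I_\pi(X,Y;Z).
\end{equation*}
For every $d_0$ the central distortion is $\E_\pi[d_0]$, and by (\ref{eq:gains2}),
\begin{equation}
g_1=g_2=2/3.\label{eq:ach2}
\end{equation}

\subsection{A Three-letter Scheme}
\label{sec:maj}

For the source of Theorem \ref{th:DSBS}, let $W_1$ be the majority of $X^3$, and use it to estimate all three letters. The error rate is $1/4$. Since $W_1=(X_1+X_2+X_3-X_1X_2X_3)/2$, the conditional mean $\E[W_1|Y^3]$ is the majority of $Y^3$ multiplied by
\begin{equation*}
t_3=(3\rho-\rho^3)/2\quad\text{or}\quad t_1=(\rho+\rho^3)/2,
\end{equation*}
according as the three letters of $Y^3$ are all equal or not.

The description $W_2$ is a nonconstant word, and it is the estimate of $Y^3$. If $Y^3$ is constant, $W_2$ is uniform on the three nonconstant words of the opposite majority. Otherwise $W_2=Y^3$ with probability $1-\gamma$, and with probability $\gamma$ it is uniform on the two nonconstant words at Hamming distance one from $Y^3$. These two words also have the opposite majority.

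For every value of $W_2$, the mean $\E[W_1|W_2]$ is proportional to $(1-2\gamma)t_1-t_3/3$. This vanishes for
\begin{equation*}
\gamma=\frac{2\rho^2}{3(1+\rho^2)},
\end{equation*}
and then $W_1$ and $W_2$ are independent. The error rate of $W_2$ is $\frac13(\frac14\cdot2+\frac34\gamma)=D_2$. With $U_1=X^3$ and $U_2=(Y^3,W_2)$, the scheme has rate $H(X,Y)$ and zero central distortion.

\section{Conclusion}
\label{sec:concl}

We have shown that the suboptimality of random coding in distributed compression requires neither algebraic symmetry nor a nearly common component. Among positive sources, the Berger--Tung bound is tight for all distortion measures only under independence. Among all finite sources, the same is true of every finite-letter Chen--Berger bound. For dependent sources, a proof that these bounds are tight must therefore use properties of the particular distortion measures.

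Our results do not determine the rate-distortion regions. We also do not know whether Theorem \ref{th:BT} extends to every finite-letter Berger--Tung bound, or exactly which sources with zeros satisfy its conclusion.

\appendices

\section{Proof of Theorem \ref{th:BT}}
\label{app:BT}

Throughout this appendix and the next, $P$ is positive and the sources are dependent. A {\it splitting} of $(a,b)$ is a finite family of pairs $(a_q,b_q)$ of $[-1,1]$-valued functions, indexed by a random variable $Q$ independent of the sources, such that $\E[a_Q]=a$ and $\E[b_Q]=b$ pointwise. If $a(x)=\pm1$, then $a_q(x)=a(x)$ for all $q$, and similarly for $b$.

\begin{lemma}
\label{lem:extract}
Let $(a,b)$ be anchored. Every single-letter scheme with central law (\ref{eq:pi}) has rate at least $\E[\Phi(a_Q,b_Q)]$ for some splitting of $(a,b)$.
\end{lemma}
\begin{IEEEproof}
Define
\begin{align*}
a_q(x)&\triangleq\E[\hat Z|X=x,Y=y^*,Q=q],\\
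b_q(y)&\triangleq\E[\hat Z|X=x^*,Y=y,Q=q].
\end{align*}
These are well defined because $P$ is positive. Since $Q$ is independent of $(X,Y)$, relation (\ref{eq:pi}) gives $\E[a_Q(x)]=a(x)b(y^*)=a(x)$. In the same way $\E[b_Q(y)]=b(y)$.

Given $Q=q$, draw $U_1^*$ from the law of $U_1$ given $X=x^*$, and draw $U_2^*$ from the law of $U_2$ given $Y=y^*$. Both draws are independent of each other and of everything else. Put
\begin{equation*}
S=\hat Z(q,U_1,U_2^*),\qquad T=\hat Z(q,U_1^*,U_2).
\end{equation*}
Then $S\mk X\mk Y\mk T$, $\E[S|X]=a_q(X)$ and $\E[T|Y]=b_q(Y)$. By data processing, $I(X,Y;U_1,U_2|Q=q)\geq\Phi(a_q,b_q)$.
\end{IEEEproof}

\begin{lemma}
\label{lem:key}
There is an anchored pair $(a,b)$ such that every splitting satisfies
\begin{equation}
\E[\Phi(a_Q,b_Q)]>\Phi(a,b)-J(r).\label{eq:key}
\end{equation}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:BT}]
Take the pair of Lemma \ref{lem:key} and let $R=\Phi(a,b)-J(r)$. By Lemma \ref{lem:extract}, every single-letter scheme with central law (\ref{eq:pi}) has rate larger than $R$. Lemma \ref{lem:sep}, with no side constraints, provides $d_0$ with $R_{BT}(\E_\pi[d_0])>R$. By Proposition \ref{prop:lin}, $R^*(\E_\pi[d_0])\leq R$.
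\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:key} when $\max(|\mathcal{X}|,|\mathcal{Y}|)\geq3$]
Assume that $|\mathcal{X}|\geq3$, and let $\theta\triangleq\min_{x,y}P(x,y)$. In Part 1 we find an anchored pair with
\begin{equation}
0<|\artanh r|\leq\theta^2/8.\label{eq:smallr}
\end{equation}
In Part 2 we show that no splitting of such a pair lowers $\Phi$. Since $J(r)>0$, this proves (\ref{eq:key}).

\noindent{\bf Part 1.} By dependence, there is a zero-mean $b$ for which $f(x)\triangleq\E[b(Y)|X=x]$ is not identically zero. Multiplying $b$ by a constant, we may assume that $\max_y|b(y)|=1$ and that the value $1$ is attained. Since $|\mathcal{X}|\geq3$, there is a nonzero function $a'$ with $\E[a'(X)]=\E[a'(X)f(X)]=0$. For $\eta>0$ let
\begin{equation*}
a=\pm\frac{a'+\eta f}{\|a'+\eta f\|_\infty},
\end{equation*}
with the sign chosen so that the value $1$ is attained. The pair $(a,b)$ is anchored, and
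\begin{equation*}
|r|=\frac{\eta\,\E[f(X)^2]}{\|a'+\eta f\|_\infty}.
\end{equation*}
Thus (\ref{eq:smallr}) holds for small $\eta$.

\noindent{\bf Part 2.} Let $p$ and $p_q$ be the laws of $(X,Y,S,T)$ under $(a,b)$ and $(a_q,b_q)$, respectively. Then
\begin{equation*}
\frac{p(x,y|s,t)}{P(x,y)}=\frac{(1+sa(x))(1+tb(y))}{1+rst},
\end{equation*}
and $p_q$ is absolutely continuous with respect to $p$. We have
\begin{equation*}
\Phi(a_q,b_q)=\E_{p_q}\Big[\log\frac{p(X,Y|S,T)}{P(X,Y)}\Big]+\Delta_q,
\end{equation*}
where
\begin{equation*}
\Delta_q\triangleq\sum_{s,t}p_q(s,t)\,D\big(p_q(\cdot|s,t)\,\|\,p(\cdot|s,t)\big).
\end{equation*}
The expectations of $\log(1+Sa(X))$ and $\log(1+Tb(Y))$ are affine in $(a_q,b_q)$. Moreover,
\begin{equation*}
\log(1+rst)=\tfrac12\log(1-r^2)+st\artanh r.
\end{equation*}
Averaging over $Q$ therefore gives
\begin{align}
&\E[\Phi(a_Q,b_Q)]-\Phi(a,b)\nonumber\\
&=\E[\Delta_Q]-(\artanh r)\,\E\big[(a_Q-a)(X)\,(b_Q-b)(Y)\big]\nonumber\\
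&\geq\E[\Delta_Q]-|\artanh r|\,\E[\delta_Q^2],\label{eq:split}
\end{align}
where $\delta_q\triangleq\max(\|a_q-a\|_\infty,\|b_q-b\|_\infty)$.

To bound $\Delta_q$, keep only the term $s=t=1$. Let $\kappa=p_q(1,1)/p(1,1)$, which is positive because of the anchors. Pinsker's inequality and $p_q(1,1)\leq1$ give $\Delta_q\geq L^2/2$, where
\begin{equation*}
L\triangleq\sum_{x,y}|p_q(x,y,1,1)-\kappa\,p(x,y,1,1)|.
\end{equation*}
The term $(x^*,y^*)$ of this sum is at least $\theta|1-\kappa|$. For $x\neq x^*$, the term $(x,y^*)$ is at least
\begin{equation*}
\theta\,\Big|\frac{1+a_q(x)}2-\kappa\frac{1+a(x)}2\Big|\geq\frac\theta2|a_q(x)-a(x)|-\theta|1-\kappa|.
\end{equation*}
Hence $L\geq\theta\|a_q-a\|_\infty/2$, and the same argument applies to $b$. It follows that $\Delta_q\geq\theta^2\delta_q^2/8$. By (\ref{eq:smallr}), the right side of (\ref{eq:split}) is nonnegative.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:key} for Binary Sources}
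\label{app:binary}

When both alphabets are binary, $r$ cannot be made small, and some splittings may lower $\Phi$. We show that they lower it by less than $J(r)$.

Choose $x^*$ and $y^*$ with probabilities $p_1,p_2\leq1/2$. Let $a$ equal $1$ at $x^*$ and $-p_1/\bar p_1$ at the other symbol, and define $b$ in the same way. This pair is anchored, and
\begin{equation*}
r=\frac{P(x^*,y^*)-p_1p_2}{\bar p_1\bar p_2}\neq0.
\end{equation*}
Positivity gives $|r|<1$. A splitting is described by the random variables
\begin{equation*}
u\triangleq\Prob[S=-1|Q]\in[0,\bar p_1],\quad v\triangleq\Prob[T=-1|Q]\in[0,\bar p_2],
\end{equation*}
which both have mean $1/2$. Since $\Prob[X\neq x^*,Y\neq y^*]=(1+r)\bar p_1\bar p_2$, we have $\Prob[S=T=-1|Q]=(1+r)uv$. Therefore
\begin{equation}
\Phi(a_Q,b_Q)=F_{p_1}(u)+F_{p_2}(v)-M_r(u,v).\label{eq:Phi}
\end{equation}
Here $M_r(u,v)$ is the mutual information of $S$ and $T$, which depends only on $r$, $u$ and $v$, and
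\begin{equation*}
F_p(u)\triangleq h(u)-\bar p\,h(u/\bar p)=h(p)-\bar u\,h(p/\bar u).
\end{equation*}
The pair $(a,b)$ itself corresponds to $u=v=1/2$, where $M_r=J(r)$. Let
\begin{equation*}
\Gamma\triangleq\Phi(a,b)-\E[\Phi(a_Q,b_Q)].
\end{equation*}
We must prove that $\Gamma<J(r)$, and we distinguish three cases.

\noindent{\bf Case 1: $r>0$.} The inequality $(1+r)\bar p_1\bar p_2\leq\min(\bar p_1,\bar p_2)$ gives $p_1,p_2\geq p_0\triangleq r/(1+r)$. The derivative $F_p''(u)=1/(\bar p-u)-1/\bar u$ increases with $p$, so $F_{p_i}-F_{p_0}$ is convex on $[0,\bar p_i]$. By Jensen's inequality, $\Gamma$ does not decrease if $p_1$ and $p_2$ are replaced by $p_0$ in (\ref{eq:Phi}).

After this replacement, (\ref{eq:Phi}) is the value of $\Phi$ for identical sources $X=Y$ with $\Prob[X=x^*]=p_0$. There the source is uncertain only when $S=T=1$. Hence the value is $h(p_0)-p_0\Lambda(\tau)$, where
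\begin{align*}
\tau&\triangleq\sqrt{(1-u/\bar p_0)(1-v/\bar p_0)/r},\\
\Lambda(\tau)&\triangleq(1+\tau^2)\,h\Big(\frac1{1+\tau^2}\Big).
\end{align*}
By the arithmetic-geometric mean inequality,
\begin{equation*}
\E[\tau]\leq\tau_0\triangleq\frac{1-r}{2\sqrt r},
\end{equation*}
and $\tau_0$ is the value of $\tau$ at $u=v=1/2$.

We have $\Lambda'(\tau)=2\tau\log(1+\tau^{-2})>0$ and $\Lambda(1)=\Lambda'(1)=2\log2$. For $\tau\geq1$,
\begin{equation*}
\Lambda''(\tau)=2\log(1+\tau^{-2})-\frac4{1+\tau^2}\leq\frac2{\tau^2}-\frac4{1+\tau^2}\leq0.
\end{equation*}
Moreover, (\ref{eq:hb}) gives
\begin{equation*}
\frac{4\tau^2}{1+\tau^2}\log2\leq\Lambda(\tau)\leq2\tau\log2.
\end{equation*}
So the function $\hat\Lambda$, equal to $2\tau\log2$ on $[0,1]$ and to $\Lambda$ on $[1,\infty)$, is an increasing concave majorant of $\Lambda$. It follows that $\Gamma\leq p_0(\hat\Lambda(\tau_0)-\Lambda(\tau_0))$.

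If $\tau_0\geq1$, then $\Gamma\leq0$. Otherwise $\Gamma\leq p_0N$, where
\begin{equation*}
N\triangleq\frac{2\tau_0(1-\tau_0)^2}{1+\tau_0^2}\log2.
\end{equation*}
If $r\geq1/3$, then $N\leq\frac8{27}\log2<\frac29\leq r(1+r)/2$. If $r<1/3$, then
\begin{equation*}
0<\frac{1-\tau_0}{\sqrt r}=1-\frac12\Big(\frac1{\sqrt r}-1\Big)^2<\sqrt3-1,
\end{equation*}
so that $N\leq(1-\tau_0)^2\log2<0.38\,r$. In both cases $\Gamma\leq r^2/2<J(r)$.

\noindent{\bf Case 2: $r<0$ and $\max(p_1,p_2)\geq0.39$.} Assume that $p_2\geq0.39$. For any pair of test channels, $I(S;T)\leq I(S;Y)$, so $\Phi\geq I(X;S|Y)+I(Y;T)$. The right side is convex in the channels. Hence $\Gamma\leq I(S;Y)-J(r)$, where $S$ is now generated by $a$.

The mean $\E[S|Y]$ equals $r\bar p_2/p_2$ at $y^*$ and $-r$ at the other symbol. By (\ref{eq:Jb}),
\begin{align*}
I(S;Y)&=p_2J(r\bar p_2/p_2)+\bar p_2J(r)\\
&\leq\Big(\frac{2\bar p_2^2\log2}{p_2}+\bar p_2\Big)J(r).
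\end{align*}
The factor in parentheses decreases with $p_2$ and is less than $1.94$ at $p_2=0.39$. Thus $\Gamma<J(r)$.

\noindent{\bf Case 3: $r<0$ and $p_1,p_2<0.39$.} Here $|r|\leq p_1p_2/(\bar p_1\bar p_2)$. Define
\begin{equation*}
\xi_1=p_1/\bar u,\quad \xi_2=p_2/\bar v,\quad e_i=\xi_i-2p_i.
\end{equation*}
Note that $0<\xi_i\leq1$ and $\E[\bar ue_1]=\E[\bar ve_2]=0$. Mutual information is at most the $\chi^2$-divergence from the product of the marginals, so
\begin{equation*}
M_r(u,v)\leq r^2\frac{uv}{\bar u\bar v}=r^2\Big(1+\frac{e_1}{p_1}\Big)\Big(1+\frac{e_2}{p_2}\Big).
\end{equation*}
From $\bar u\xi_1=p_1$ we obtain $\E[e_1]=\E[\bar ue_1^2]/p_1$ and $e_1^2=\bar u\xi_1e_1^2/p_1$. The same identities hold for $e_2$. Using also $e_1e_2\leq(e_1^2+e_2^2)/2$ and the bound on $|r|$, we get
\begin{align}
\E[M_r(u,v)]\leq r^2&+\E\Big[\bar ue_1^2\,\frac{p_2(2p_2+\xi_1)}{2\bar p_1^2\bar p_2^2}\Big]\nonumber\\
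&+\E\Big[\bar ve_2^2\,\frac{p_1(2p_1+\xi_2)}{2\bar p_1^2\bar p_2^2}\Big].\label{eq:M}
\end{align}
On the other hand, in terms of the binary divergence,
\begin{equation}
\E[F_{p_1}(u)]-F_{p_1}(1/2)=\E[\bar u\,D(\xi_1\|2p_1)].\label{eq:F}
\end{equation}
Taylor's formula and the convexity of $1/(t\bar t)$ give
\begin{equation*}
D(\xi_1\|2p_1)=\int_0^1\frac{(1-s)\,e_1^2\,ds}{(2p_1+se_1)(1-2p_1-se_1)}\geq\frac{e_1^2}{2w\bar w},
\end{equation*}
where $w\triangleq2p_1+e_1/3=(4p_1+\xi_1)/3\in(0,1)$. We claim that
\begin{equation}
w\bar w(2p_2+\xi_1)\,p_2/\bar p_2^2\leq\bar p_1^2.\label{eq:num}
\end{equation}
Note that $p_2/\bar p_2^2<1.05$. If $p_1\leq0.195$, the left side of (\ref{eq:num}) is at most $\frac14\cdot1.78\cdot1.05<0.47<\bar p_1^2$. If $p_1>0.195$, then
\begin{equation*}
2p_2+\xi_1\leq3w+(0.78-4p_1)\leq w(3.78-4p_1)\leq3.78\,w\bar p_1.
\end{equation*}
Since $w^2\bar w\leq4/27$, the left side is then at most $0.588\,\bar p_1<\bar p_1^2$. This proves (\ref{eq:num}).

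By (\ref{eq:num}), the quantity (\ref{eq:F}) is at least the first expectation on the right side of (\ref{eq:M}). The same holds with the encoders interchanged. Hence $\Gamma\leq r^2-J(r)$, which is less than $J(r)$ by (\ref{eq:Jb}). This completes the proof of Lemma \ref{lem:key}. \hfill$\blacksquare$

\section{Proofs of Theorems \ref{th:CB} and \ref{th:DSBS}}
\label{app:CB}

\begin{IEEEproof}[Proof of Theorem \ref{th:CB}]
Define $\pi$ and the gains as in Section \ref{sec:conn} if the support graph is connected, and as in Section \ref{sec:disc} otherwise. In the first case choose an even $m>(ek2^{k-1})^2$. As side constraints, require gains at least those in (\ref{eq:ach1}) or (\ref{eq:ach2}). For every $d_0$, the schemes of those sections give
\begin{equation*}
R^*(\E_\pi[d_0],D_1,D_2)\leq I_\pi(X,Y;Z).
\end{equation*}
By Lemma \ref{lem:sep}, it suffices to show that no $k$-letter scheme with central law $\pi$ and rate at most $I_\pi(X,Y;Z)$ attains these gains.

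Consider such a scheme. We will prove linear inequalities for the gains, so we may condition on a value of $Q$. Discard the values of $U_1$ and $U_2$ that have zero probability, and write $\alpha_{u_1}(x^k)$ and $\beta_{u_2}(y^k)$ for the two test channels. By Lemma \ref{lem:rigid}, $W_1$ and $W_2$ are independent. Moreover, for each pair $(u_1,u_2)$ of positive probability,
\begin{equation}
\alpha_{u_1}(x^k)\beta_{u_2}(y^k)=c(u_1,u_2)\prod_{j=1}^k\pi\big(\hat z_j(u_1,u_2)\,|\,x_j,y_j\big)\label{eq:fact}
\end{equation}
on the support of $(X^k,Y^k)$, with $c(u_1,u_2)>0$. The right side is positive there. Hence every $\alpha_{u_1}$ and every $\beta_{u_2}$ is positive, and (\ref{eq:fact}) holds for all pairs.

\noindent{\bf Part 1: connected support.} The support graph of $(X^k,Y^k)$ is also connected, since walks in the individual coordinates can be padded to a common length by going back and forth along an edge. Write $p(z_1^k|x^k)$ for the memoryless channel from $X^k$ to $Z_1^k$.

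By (\ref{eq:fact}), the ratio $\alpha_{u_1}(x^k)/p(\hat z_1^k|x^k)$ equals a function of $y^k$ on the support. It is therefore constant. The $2^k$ functions $p(z_1^k|\cdot)$ are linearly independent, because $\phi$ is nonconstant. So $\hat z_1^k$ depends on $u_1$ only, and
\begin{equation*}
\alpha_{u_1}(x^k)=c(u_1)\,p(\hat z_1^k(u_1)|x^k).
\end{equation*}
Both $\sum_{u_1}\alpha_{u_1}$ and $\sum_{z_1^k}p(z_1^k|\cdot)$ equal $1$. By linear independence, the constants $c(u_1)$ sum to $1$ over the $u_1$ with any given value of $\hat z_1^k$. Thus $U_1$ is obtained by passing $Z_1^k$ through a channel. The same argument applies to $U_2$, so we may assume that
\begin{equation*}
W_1\mk Z_1^k\mk X^k\mk Y^k\mk Z_2^k\mk W_2.
\end{equation*}
In particular (\ref{eq:gains2}) applies, and $g_1,g_2\leq1$. We claim that
\begin{equation}
g_1\leq k2^{k-1}(1-g_2).\label{eq:slope}
\end{equation}

If $W_1$ is independent of $Z_1^k$, then $g_1=0$ and the claim holds. Otherwise, some function $\Prob[W_1=w|Z_1^k=\cdot]$ is nonconstant. The transition matrix (\ref{eq:z12}) is invertible, and so is its $k$-th tensor power. Hence
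\begin{equation*}
f(z^k)\triangleq\Prob[W_1=w|Z_2^k=z^k]-\Prob[W_1=w]
\end{equation*}
is not identically zero. The independence of $W_1$ and $W_2$ gives $\E[f(Z_2^k)|W_2]=0$.

Let $z^\circ$ maximize $|f|$. A conditional mean of $f$ can vanish only if $z^\circ$ has conditional probability at most $1/2$. Thus $\Prob[Z_2^k=z^\circ|W_2]\leq1/2$. Whether or not $\hat B^k=z^\circ$, it follows that
\begin{equation*}
\Prob[\hat B^k\neq Z_2^k|W_2]\geq\Prob[Z_2^k=z^\circ|W_2].
\end{equation*}
Therefore $\Prob[\hat B^k\neq Z_2^k]\geq2^{-k}$, and
\begin{equation*}
1-g_2=\frac2k\sum_{j=1}^k\Prob[\hat B_j\neq Z_{2,j}]\geq\frac{1}{k2^{k-1}}.
\end{equation*}
This proves (\ref{eq:slope}). By the choice of $m$, the gains (\ref{eq:ach1}) violate it.

\noindent{\bf Part 2: disconnected support.} Now $\hat z_j\in\{0,1\}$, and the log-likelihood ratio $\lambda(x)\triangleq\log\frac{\Prob[Z=1|x]}{\Prob[Z=0|x]}$ is nonconstant. By (\ref{eq:fact}), for all $u_1$, $u_1'$ and $u_2$,
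\begin{equation}
\log\frac{\alpha_{u_1}(x^k)}{\alpha_{u_1'}(x^k)}=c'+\sum_j\big(\hat z_j(u_1,u_2)-\hat z_j(u_1',u_2)\big)\lambda(x_j),\label{eq:ratio}
\end{equation}
where $c'$ does not depend on $x^k$. So the differences on the right side do not depend on $u_2$.

Let $\mathcal{I}_i$ be the set of $j$ for which $\hat z_j$ depends on $u_i$. If $j\in\mathcal{I}_1$, one of the differences equals $1$, so some $u_1$ has $\hat z_j(u_1,u_2)=1$ for all $u_2$. Then $\hat z_j(u_1',u_2)$ does not depend on $u_2$ for any $u_1'$. Hence $\mathcal{I}_1$ and $\mathcal{I}_2$ are disjoint.

The ratios (\ref{eq:ratio}) involve only the coordinates in $\mathcal{I}_1$. Since $\sum_{u_1}\alpha_{u_1}=1$, the same is true of each $\alpha_{u_1}$. Thus $U_1$ is independent of $X_j$ for $j\notin\mathcal{I}_1$, and side decoder 1 has zero gain at those coordinates.

At the other coordinates, Lemma \ref{lem:rigid} shows that the law of $X_j$ given $(U_1,U_2)$ is $\pi(\cdot|\hat Z_j)$. This forces $\Prob[\hat Z_j=1]=\epsilon$, because $\E[\phi(X_j)]=0$. So the first formula in (\ref{eq:gains2}) applies with $\hat Z_j$ in place of $Z_1$, and the gain is at most $1$. The same holds for side decoder 2. Therefore
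\begin{equation*}
g_1+g_2\leq\frac{|\mathcal{I}_1|+|\mathcal{I}_2|}{k}\leq1,
\end{equation*}
which excludes (\ref{eq:ach2}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:DSBS}]
The scheme of Section \ref{sec:maj} and (\ref{eq:CB}) give $R^*(\mathbf{D})\leq H(X,Y)$. Fano's inequality gives the reverse bound.

A single-letter scheme with zero central distortion has rate $H(X,Y)+I(W_1;W_2|Q)$. Condition on $Q=q$, and let $\hat x=\E[X|W_1]$ and $\hat y=\E[Y|W_2]$. Then
\begin{equation*}
p(w_1,w_2)=p(w_1)p(w_2)\big(1+\rho\,\hat x(w_1)\hat y(w_2)\big).
\end{equation*}
Pinsker's inequality yields
\begin{equation*}
I(W_1;W_2|Q=q)\geq\frac{\rho^2}2\big(\E|\hat x|\;\E|\hat y|\big)^2.
\end{equation*}
If $D_{1,q}$ and $D_{2,q}$ are the conditional side distortions, then $\E|\hat x|\geq1-2D_{1,q}$ and $\E|\hat y|\geq1-2D_{2,q}$. Since $st\geq s+t-1$ on $[0,1]^2$, the product is at least $(1-2D_{1,q}-2D_{2,q})^+$. By Jensen's inequality,
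\begin{equation*}
I(W_1;W_2|Q)\geq\frac{\rho^2}2\big((1-2D_1-2D_2)^+\big)^2.
\end{equation*}
Finally, $1-2D_1-2D_2=(1-\rho^2)/(6(1+\rho^2))$.
\end{IEEEproof}

\section{Proofs of Results in Section \ref{sec:rc}}
\label{app:lemmas}

The {\it profile} of a $k$-letter scheme consists of its rate, its central law and its two side distortions.

\begin{lemma}
\label{lem:compact}
For fixed $k$, reconstruction alphabets and side distortion measures, the set of profiles is compact and convex.
\end{lemma}
\begin{IEEEproof}
The set is the convex hull of the profiles with constant $Q$. It suffices to show that, for constant $Q$, the auxiliary alphabets can be bounded.

Multiplying the functions $\alpha_{u_1}(x^k)=p(u_1|x^k)$ by nonnegative weights gives another channel, provided that their sum remains $1$. The reconstruction functions are kept. The posterior of $(X^k,Y^k)$ given $(u_1,u_2)$ is unchanged, so $H(X^k,Y^k|U_1,U_2)$ and the central law are linear in the weights.

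First consider a class of symbols $u_1$ with the same value of $W_1$. By Carath\'eodory's theorem for cones,
\begin{equation*}
N\triangleq|\mathcal{X}|^k+|\mathcal{X}||\mathcal{Y}||\mathcal{Z}|+1
\end{equation*}
nonzero weights suffice to preserve the sum of the $\alpha_{u_1}$ over the class and the contributions of the class to these two quantities. This leaves the law of $(X^k,Y^k,W_1,U_2)$ unchanged.

Next give a common weight to each class. Now $H(W_2|W_1)$ and the first side distortion are also linear in the weights, while $H(W_2)$ and the second side distortion are unaffected. So $N+2$ classes suffice. Finally, apply the same reduction to encoder 2, which does not enlarge the alphabets of encoder 1.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:ind}]
Take a code of length $n$ with messages $M_1$ and $M_2$. Let $Q$ be uniform on $\{1,\dots,n\}$, and put $U_1=W_1=(M_1,X^{Q-1})$ and $U_2=W_2=(M_2,Y^{Q-1})$. Given $Q$, the pairs $(U_1,X_Q)$ and $(U_2,Y_Q)$ are independent. This is therefore a single-letter scheme for $(X_Q,Y_Q)$ with the same distortions as the code. Its rate is
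\begin{equation*}
I(X_Q;U_1|Q)+I(Y_Q;U_2|Q)=\frac{I(X^n;M_1)+I(Y^n;M_2)}n,
\end{equation*}
which is at most the sum-rate of the code. Lemma \ref{lem:compact} gives $R^{(1)}\leq R^*$, and (\ref{eq:CB}) gives equality.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:sep}]
Let $\mathcal{C}$ be the set of pairs $(R',\pi')$ such that some $k$-letter scheme meets the side constraints, has central law $\pi'$ and has rate at most $R'$. If $\mathcal{C}$ is empty, any $d_0$ will do. Otherwise $\mathcal{C}$ is closed and convex by Lemma \ref{lem:compact}, and it does not contain $(R,\pi)$. Hence there are a number $\mu$, a function $d_0$ and $\eta>0$ such that
\begin{equation*}
\mu R'+\E_{\pi'}[d_0]\geq\mu R+\E_\pi[d_0]+\eta,\quad(R',\pi')\in\mathcal{C}.
\end{equation*}
We have $\mu\geq0$ because $R'$ can be increased within $\mathcal{C}$. Adding a constant makes $d_0$ nonnegative. A scheme that meets the side constraints and has central distortion at most $\E_\pi[d_0]$ then satisfies $\mu(R'-R)\geq\eta$, and the claim follows.
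\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:rigid}]
Let $\nu$ be the conditional pmf of $(X^k,Y^k)$ given $(Q,U_1,U_2)$. Then
\begin{align*}
I(X^k,Y^k;U_1,U_2|Q)&=\E\Big[D\Big(\nu\,\Big\|\prod_j\pi(\cdot|\hat Z_j)\Big)\Big]\\
&\quad+\sum_{j=1}^k\E\Big[\log\frac{\pi(X_j,Y_j|\hat Z_j)}{P(X_j,Y_j)}\Big].
\end{align*}
Since the central law is $\pi$, the last sum equals $kI_\pi(X,Y;Z)$. Comparison with (\ref{eq:rate}) shows that both the divergence and $I(W_1;W_2|Q)$ vanish.
\end{IEEEproof}

\end{document}
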